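# The matrix Hartman–Watson law in every size: density, infinite divisibility and unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demni computed the density of the generalized Hartman–Watson law for complex $2\times2$ matrices. We compute it for every matrix size and every Jack parameter, including the real and complex Wishart cases. We prove that all these laws are infinitely divisible, with an explicit completely monotone Lévy density. In the complex case they are generalized gamma convolutions, hence self-decomposable and unimodal. The main tool is a product formula for Bessel functions of matrix argument. We also extend Demni's density for the hitting time of zero to every size.

## 1. Results

### Setting

Fix $m\ge1$ and $\theta>0$, and put $q=1+\theta(m-1)$. For $z=(z_1,\dots,z_m)$ write $\operatorname{tr}z=\sum z_i$, $\det z=\prod z_i$ and $\Delta(z)=\prod_{i<j}(z_i-z_j)$. Partitions $\lambda$ have at most $m$ parts, and
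$$\ell_i=\lambda_i+\theta(m-i),\qquad (a)_\lambda=\prod_i(a-\theta(i-1))_{\lambda_i},\qquad \Gamma_m(a)=\prod_{i=1}^m\Gamma(a-\theta(i-1)).$$
Let $K_\lambda=C_\lambda/|\lambda|!$ be the Jack polynomial with parameter $1/\theta$, normalized by $\sum_\lambda K_\lambda(z)=e^{\operatorname{tr}z}$. Put
$$F_a(z)={}_0F_1(a;z)=\sum_\lambda\frac{K_\lambda(z)}{(a)_\lambda}.$$
For $z\in(0,\infty)^m$ and $\Re\nu>-1$ define
$$\mathcal I_\nu(z)=\frac{(\det z)^{\nu/2}F_{q+\nu}(z)}{\Gamma_m(q+\nu)}=\sum_\lambda\frac{(\det z)^{\nu/2}K_\lambda(z)}{\prod_i\Gamma(\ell_i+1+\nu)},\qquad \Phi_z(\nu)=\frac{\mathcal I_\nu(z)}{\mathcal I_0(z)}.\tag{1}$$

Let $X$ be the real Wishart process of size $m$ and dimension $m+1$ (with $\theta=\frac12$), or the Laguerre process of size $m$ and dimension $m$ (with $\theta=1$). By [DDMY] and [D1, Corollary 5], for $\nu\geq0$,
$$\mathbb E\Big[\exp\Big(-\frac{\nu^2}2\int_0^t\operatorname{tr}X_s^{-1}\,ds\Big)\,\Big|\,X_0=x,\ X_t=y\Big]=\Phi_z(\nu),$$
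where $z$ lists the eigenvalues of $xy/4t^2$. The conditional law $\mu_z$ of the integral is the *generalized Hartman–Watson law*. Bridges of higher dimension give exponential tilts of $\mu_z$.

### Previous results

- For $m=1$, Hartman [Ha] proved infinite divisibility and Yor [Yo] found the density.
- For $m=2$ and $\theta=1$, Demni found the density of $\mu_z$ and that of the hitting time $T_0$ of zero by the determinant [D1, Propositions 8 and 9]. He left general $m$ open.
- For general $m$, the Laplace transform of $\mu_z$ and the tail of $T_0$ are known [DDMY, D1]. Leung [Le] extended the transform to Wishart processes with general coefficients. Demni [D2] extended the tail formula to radial Dunkl processes. Windings are discussed in [BDW, §2.3].

To my knowledge, the density of $\mu_z$ was not known in any other case, and neither infinite divisibility nor unimodality was known for any $m\ge2$.

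### New results

**Theorem 1.** Let $m\ge1$, $\theta>0$ and $z\in(0,\infty)^m$.

(a) The function $\Phi_z(\sqrt{2s})$ is the Laplace transform of an infinitely divisible law $\mu_z$. This law has no drift, and its Lévy density is the completely monotone function
$$n_z(v)=\frac1\pi\int_0^\infty \xi e^{-v\xi^2/2}\,\eta_z(\xi)\,d\xi,\qquad \eta_z(\xi)=-\Im\log\Phi_z(i\xi)\ge0 .$$
Here $\log\Phi_z$ is holomorphic on $\Re\nu>-1$ and vanishes at $0$.

(b) If $z_i\le z_i'$ for all $i$, then $\mu_z=\mu_{z'}*\rho$, where $\rho$ is an infinitely divisible law on $[0,\infty)$ with completely monotone Lévy density.

(c) If $\theta=1$, or if $z_1=\dots=z_m$, then $\mu_z$ is a generalized gamma convolution. In particular it is self-decomposable and unimodal.

I do not know whether (c) holds for the remaining pairs $(\theta,z)$.

For complex $S$ put $k_v(S)=S\,e^{-S^2/2v}/\sqrt{2\pi v^3}$.

**Theorem 2.** (a) For all $m$ and $\theta$, the law $\mu_z$ has density
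$$f_z(v)=-\frac1\pi\int_0^\infty\xi e^{-v\xi^2/2}\,\Im\Phi_z(i\xi)\,d\xi,\qquad v>0 .$$

(b) Let $\theta=1$, and suppose the numbers $r_i=2\sqrt{z_i}$ are distinct. Let $\mathcal C$ be the polygonal path $\infty-i\pi\to-i\pi\to i\pi\to\infty+i\pi$. Then
$$f_z(v)=\frac{(2\pi i)^{-m}}{\det\big[r_i^{m-j}I_0^{(m-j)}(r_i)\big]}\int_{\mathcal C^m}\Delta(r_1\cosh\zeta_1,\dots,r_m\cosh\zeta_m)\,e^{\sum r_i\cosh\zeta_i}\,k_v\Big(\sum_i\zeta_i\Big)\,d\zeta .$$
The case of equal $r_i$ follows by continuity.

(c) Let $\theta=\frac12$, and regard $z$ as a diagonal matrix. Let $Y$ range over real symmetric matrices, with $dY=\prod_{i\le j}dY_{ij}$, and put $M=I+iY$. Then
$$f_z(v)=\frac{2^{-m}\pi^{-m(m+3)/4}}{\mathcal I_0(z)}\int e^{\operatorname{tr}(M+zM^{-1}-q\operatorname{Log}M)}\,k_v\big(\operatorname{tr}\operatorname{Log}M-\tfrac12\log\det z\big)\,dY .$$

The integrands in (b) and (c) are elementary, as in the formulas of Yor and Demni.

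For the hitting time, let $0<\nu<1$ and $x\in(0,\infty)^m$. With $y=ux$, put
$$H(u)=\frac{\Gamma_m(q)}{\Gamma_m(q+\nu)}\,e^{-\operatorname{tr}y}(\det y)^\nu\,{}_1F_1(q;q+\nu;y).$$
For $\theta=1$ this is the distribution function of $1/(2T_0)$ for the Laguerre process of dimension $m-\nu$ with initial eigenvalues $x$. This follows from [D1, Proposition 7] and Kummer's relation. The corresponding tail formulas for other $\theta$ are in [DDMY, D2].

**Theorem 3.** For all $m$ and $\theta$,
$$H'(u)=\frac{m\nu\,\Gamma_m(q)}{u\,\Gamma_m(q+\nu)}\,e^{-\operatorname{tr}y}(\det y)^\nu\,{}_2F_2(q-1,\theta m+1;\,\theta m,q+\nu;\,y).$$
For $\theta=1$ and distinct $x_i$, with the scalar function $g(t)={}_1F_1(2;\nu+1;t)/\Gamma(\nu+1)$,
$$H'(u)=\frac{e^{-\operatorname{tr}y}(\det y)^\nu}{u\,\Gamma(\nu)\,\Delta(y)}\det\big[\,y_i^{m-2}g^{(m-2)}(y_i),\ \dots,\ y_ig'(y_i),\ g(y_i),\ 1\,\big]_{i=1}^m .$$

For $m=2$ the last formula is [D1, Proposition 9].

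Theorem 1 rests on the following identity. Write $\lambda'$ for the conjugate partition, and set
$$N_\lambda(c)=\prod_{(i,j)\in\lambda}\big(c+\lambda_i+j-2-\theta(\lambda'_j+i-2)\big).$$

**Theorem 4.** For $\Re a,\Re b>q-1$,
$$F_a(z)F_b(z)=\sum_\lambda\frac{N_\lambda(a+b)}{(a)_\lambda(b)_\lambda}K_\lambda(z).\tag{2}$$
Consequently $|F_a(z)|\ge1$ whenever $\Re a>q-1$ and $z\in[0,\infty)^m$.

For $m=1$, (2) is the classical series for a product of two Bessel functions.

Several ideas in the proofs come from elsewhere. The product $N_\lambda$ is the Jack form of the symbol $C^+_\lambda$ of Rains [R]. The operator $L$ below is the Heckman–Polychronakos operator, written as a Calogero–Sutherland Lax matrix. Proving uniqueness by varying $m$ goes back to Fujikoshi [Fu]. Writing the Laplace exponent as an integral of logarithmic derivatives follows the scalar argument of [Ha].

## 2. Jack polynomials

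We use the following standard facts; see [Fo, Chapters 12–13], [Ka] and [KS]. Let $e_k$ be the $k$th unit vector and put
$$w_k^\pm(\lambda)=\prod_{j\ne k}\Big(1\pm\frac\theta{\ell_k-\ell_j}\Big).$$
Terms indexed by non-partitions are omitted from sums.

**(J1)** The $K_\lambda$ form a basis of the symmetric polynomials and have nonnegative coefficients. Setting $z_m=0$ gives the same Jack polynomial in $m-1$ variables if $\lambda_m=0$, and gives zero otherwise.

**(J2)** Let $d_\lambda=K_\lambda(1,\dots,1)$, $\Omega_\lambda=K_\lambda/d_\lambda$ and $h(t)=t\,\Gamma(t+\theta)/\Gamma(t+1-\theta)$. Then
$$d_\lambda=\text{const}\cdot\frac{\prod_{i<j}h(\ell_i-\ell_j)}{\prod_i\Gamma(\ell_i+1)},\tag{3}$$
$$(\operatorname{tr}z)\,\Omega_\lambda=\sum_kw_k^+(\lambda)\,\Omega_{\lambda+e_k},\qquad \sum_i\partial_i\Omega_\lambda=\sum_k\ell_kw_k^-(\lambda)\,\Omega_{\lambda-e_k}.\tag{4}$$
If $\lambda-e_k$ is a partition, (3) gives
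$$d_\lambda\,\ell_k\,w_k^-(\lambda)=d_{\lambda-e_k}\,w_k^+(\lambda-e_k).\tag{5}$$
For $\theta=1$ we have $K_\lambda=s_\lambda\,\Delta(\ell)/\prod_i\ell_i!$, where $s_\lambda$ is the Schur polynomial.

**(J3)** For each $i$, the function $F=F_a$ satisfies the confluent Muirhead–Kaneko equation
$$z_i\partial_i^2F+(a-q+1)\partial_iF+\theta\sum_{j\ne i}\frac{z_i\partial_iF-z_j\partial_jF}{z_i-z_j}=F .$$

**(J4)** The nonsymmetric Jack polynomials $E_\alpha$, $\alpha\in\mathbb Z_{\geq0}^m$, form a basis of all polynomials and have nonnegative coefficients. The polynomial $K_\lambda$ is a positive combination of the $E_\alpha$ with $\alpha$ a rearrangement of $\lambda$. The symmetrization of each such $E_\alpha$ is a multiple of $K_\lambda$.

Let $s_{jm}$ exchange $z_j$ and $z_m$, and let $T_m=\partial_m+\theta\sum_{j<m}(z_m-z_j)^{-1}(1-s_{jm})$. Then
$$z_mT_mE_\alpha=\big(\alpha_m+\theta\,\#\{j:\alpha_j<\alpha_m\}\big)E_\alpha .$$
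If $\alpha_m\ge1$, then $E_\alpha(z)=z_mE_{(\alpha_m-1,\alpha_1,\dots,\alpha_{m-1})}(z_m,z_1,\dots,z_{m-1})$.

Since $|(a)_\lambda|\ge(\Re a-q+1)^{|\lambda|}$ for $\Re a>q-1$, the function $F_a(z)$ is entire in $z$ and holomorphic in $a$ on that half-plane.

Put $\delta_i=z_i\partial_i$ and $D=\sum_i\delta_i$. For a vector of functions $f=(f_1,\dots,f_m)$ define
$$(Lf)_i=\delta_if_i+\theta\sum_{j\ne i}\frac{z_i(f_i-f_j)}{z_i-z_j},\qquad \langle f\rangle=\sum_i\frac{f_i}{z_i}.$$
We identify a scalar function $\varphi$ with the vector $(\varphi,\dots,\varphi)$. Then
$$(L\varphi)_i=\delta_i\varphi,\qquad L(\varphi f)_i=\varphi\,(Lf)_i+(\delta_i\varphi)f_i,\qquad L\big((\det z)^cf\big)=(\det z)^c(L+c)f .$$

Call $f$ *equivariant* if $f_m$ is symmetric in $z_1,\dots,z_{m-1}$ and $f_i=s_{im}f_m$. The operator $L$ preserves equivariant polynomial vectors and their degrees, and on them $(Lf)_m=z_mT_mf_m$. By (J4), $L+\sigma$ is injective on these vectors for $\sigma>0$.

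Let $J(\lambda)=\{k<m:\lambda_k>\lambda_{k+1}\}\cup\{m\}$. For $k\notin J(\lambda)$ we have $w_k^-(\lambda)=0$. For $k\in J(\lambda)$, either $\lambda-e_k$ is a partition, or $k=m$ and $\ell_m=0$. Summing the residues of $\prod_j(1-\theta/(t-\ell_j))$ gives $\sum_kw_k^-(\lambda)=m$.

**Lemma 5.** We can write $K_\lambda=\sum_{k\in J(\lambda)}K_{\lambda,k}$, where the $K_{\lambda,k}$ are equivariant polynomial vectors with nonnegative coefficients, and
$$LK_{\lambda,k}=\ell_kK_{\lambda,k},\qquad\sum_i(K_{\lambda,k})_i=w_k^-(\lambda)K_\lambda .$$
If $\ell_k>0$, then also
$$\ell_k\langle K_{\lambda,k}\rangle=w_k^+(\lambda-e_k)K_{\lambda-e_k}.$$

*Proof.* In the expansion of $K_\lambda$ in the $E_\alpha$, group the terms with $\alpha_m=\lambda_k$, for $k\in J(\lambda)$. This group is an eigenfunction of $z_mT_m$ with eigenvalue $\ell_k$. The $\ell_k$ are distinct, so each group is a polynomial in $z_mT_m$ applied to $K_\lambda$. It is therefore symmetric in $z_1,\dots,z_{m-1}$, and we take it as the last component of $K_{\lambda,k}$.

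For an equivariant vector, the sum of the components is a multiple of the symmetrization of the last one. So (J4) gives
$$\sum_i(K_{\lambda,k})_i=\gamma_kd_\lambda\Omega_\lambda,\qquad \langle K_{\lambda,k}\rangle=\gamma_k'd_\lambda\Omega_{\lambda-e_k}\quad(\ell_k>0)$$
for some constants. Evaluation at $(1,\dots,1)$ shows $\gamma_k'=\gamma_k$.

Now $\sum_i\partial_iK_\lambda=\langle LK_\lambda\rangle=\sum_k\ell_k\langle K_{\lambda,k}\rangle$. Comparison with (4) gives $\gamma_k=w_k^-(\lambda)$ when $\ell_k>0$. The case $\ell_m=0$ follows because $\sum\gamma_k=m=\sum w_k^-(\lambda)$. Finally, (5) gives the last formula. ∎

In particular $w_k^-(\lambda)\ge0$. Applying $D=\sum_i(L\,\cdot)_i$ to $K_\lambda$ gives
$$\sum_k\ell_kw_k^-(\lambda)=|\lambda|.\tag{6}$$

## 3. Proof of Theorem 4

Let $a=q+\nu$ and $b=q+\nu'$, where $\Re\nu,\Re\nu'>0$ and $\sigma=(\nu+\nu')/2$ is real. Put
$$\varphi=(\det z)^{\nu/2}F_a,\qquad\chi=(\det z)^{\nu'/2}F_b,\qquad A=\nu^2/4,\qquad B=\nu'^2/4 .$$
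Multiplied by $z_i$, (J3) reads $((L^2+\nu L)F_a)_i=z_iF_a$. Hence
$$(L^2\varphi)_i=(A+z_i)\varphi,\qquad(L^2\chi)_i=(B+z_i)\chi .$$
Write $\varphi_i=\delta_i\varphi$ and $\chi_i=\delta_i\chi$, and define
$$\Pi=\varphi\chi=(\det z)^\sigma\sum_\lambda c_\lambda K_\lambda,\qquad W_i=\varphi_i\chi-\varphi\chi_i,\qquad U_i=\varphi_i\chi_i .$$
Series are compared one homogeneous degree at a time.

**Step 1: the Wronskian.** The Leibniz rule gives $LW=(A-B)\Pi$. By Lemma 5 and the injectivity of $L+\sigma$,
$$W=(A-B)(\det z)^\sigma\sum_\lambda c_\lambda\sum_{k\in J(\lambda)}\frac{K_{\lambda,k}}{\ell_k+\sigma}.\tag{7}$$

**Step 2: a recurrence for $c_\lambda$.** The Leibniz rule also gives
$$(L^2\Pi)_i=(A+B+2z_i)\Pi+2U_i.\tag{8}$$
From
$$U_i-U_j=(\varphi_i-\varphi_j)\chi_i+\varphi_i(\chi_i-\chi_j)-(\varphi_i-\varphi_j)(\chi_i-\chi_j)$$
we get
$$(LU)_i=(A+z_i)\varphi\chi_i+(B+z_i)\varphi_i\chi-\theta z_i\sum_{j\ne i}\frac{(\varphi_i-\varphi_j)(\chi_i-\chi_j)}{z_i-z_j}.$$
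Divide by $z_i$ and sum over $i$. The double sum vanishes by antisymmetry, so
$$2\langle LU\rangle=(A+B)\langle L\Pi\rangle-(A-B)\langle W\rangle+2D\Pi .$$
For the vector $z\Pi=(z_i\Pi)_i$ we have $\langle L(z\Pi)\rangle=(D+mq)\Pi$. Applying $\langle L\,\cdot\rangle$ to (8) therefore gives
$$\big\langle L^3\Pi-2(A+B)L\Pi+(A-B)W\big\rangle=(4D+2mq)\Pi .$$
By (7), the term $c_\lambda(\det z)^\sigma K_{\lambda,k}$ appears inside the bracket with the factor
$$(\ell_k+\sigma)^3-2(A+B)(\ell_k+\sigma)+\frac{(A-B)^2}{\ell_k+\sigma}=\frac{\ell_k(\ell_k+2\sigma)(\ell_k+\nu)(\ell_k+\nu')}{\ell_k+\sigma}.$$
This vanishes when $\ell_k=0$. Put $x_k=\ell_k+\sigma+\frac12$, so that $\sum x_k=|\lambda|+m\sigma+mq/2$. Using Lemma 5 and comparing coefficients of $K_\lambda$, we obtain
$$\sum_kw_k^+(\lambda)\,\frac{(\ell_k+1+2\sigma)(\ell_k+1+\nu)(\ell_k+1+\nu')}{\ell_k+1+\sigma}\,c_{\lambda+e_k}=4c_\lambda\sum_kx_k .\tag{9}$$

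**Step 3: the coefficients in (2) satisfy (9).** Let $\tilde c_\lambda=N_\lambda(a+b)/((a)_\lambda(b)_\lambda)$, and note that $a+b=2q+2\sigma$. A box $(i,j)$ with $\lambda_j'=r$ contributes the factor $x_i+x_r-1-\lambda_r+j$ to $N_\lambda$. Multiply over $\lambda_{r+1}<j\le\lambda_r$ and $i\le r\le m$, with $\lambda_{m+1}=0$. This gives, for every $\sigma\ge0$,
$$N_\lambda(2q+2\sigma)=\prod_i\frac{\Gamma(2x_i)}{\Gamma(\ell_i+1+2\sigma)}\prod_{i<j}\frac{\Gamma(x_i+x_j)}{\Gamma(x_i+x_j+\theta)}.\tag{10}$$
Hence
$$\frac{\tilde c_{\lambda+e_k}}{\tilde c_\lambda}=\frac{4x_k(\ell_k+1+\sigma)}{(\ell_k+1+2\sigma)(\ell_k+1+\nu)(\ell_k+1+\nu')}\prod_{j\ne k}\frac{x_k+x_j}{x_k+x_j+\theta}.$$
We have $w_k^+(\lambda)=0$ when $\lambda+e_k$ is not a partition. So (9) for $\tilde c$ reduces to
$$\sum_{k=1}^mx_k\prod_{j\ne k}\frac{(x_k-x_j+\theta)(x_k+x_j)}{(x_k-x_j)(x_k+x_j+\theta)}=\sum_{k=1}^mx_k .$$
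To prove this, consider the rational function
$$t\mapsto\prod_j\Big(1+\frac{2\theta x_j}{t-x_j(x_j+\theta)}\Big).$$
Its residue at $x_k(x_k+\theta)$ is $2\theta$ times the $k$th term on the left. The sum of the residues is the coefficient of $1/t$ at infinity, which is $2\theta\sum x_j$.

**Step 4: uniqueness.** Fix real $a,b>q$ and use induction on $m$, the case $m=0$ being trivial. Put $\varepsilon_\lambda=c_\lambda-\tilde c_\lambda$. The coefficient $\tilde c_\lambda$ does not depend on $m$, so setting $z_m=0$ and using (J1) shows that $\varepsilon_\lambda=0$ whenever $\lambda_m=0$.

Suppose some $\varepsilon_\kappa\ne0$. Choose $|\kappa|$ minimal, and then $\kappa$ lexicographically largest. Since $\kappa_m\ge1$, the sequence $\lambda=\kappa-e_m$ is a partition. By the choice of $\kappa$, we have $\varepsilon_\lambda=0$ and $\varepsilon_{\lambda+e_k}=0$ for $k<m$. Then (9) gives $w_m^+(\lambda)\varepsilon_\kappa=0$. But $w_m^+(\lambda)>0$, because $\ell_j-\ell_m\ge\theta+1$ for $j<m$. This is a contradiction.

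So (2) holds for real $a,b>q$. Its coefficients are rational in $(a,b)$, so it holds in general.

Finally take $b=\bar a$. Each factor of $N_\lambda(2\Re a)$ is at least $2\Re a-2\theta(m-1)>0$. For $z\in[0,\infty)^m$ all terms of (2) are therefore nonnegative, and the first is $1$. ∎

The half-plane $\Re a>q-1$ cannot be enlarged. For fixed $z\in(0,\infty)^m$, the terms with $\lambda_m\ge1$ force $F_a(z)\to-\infty$ as $a\uparrow q-1$. Since $F_a(0)=1$, a zero then lies on the segment from $0$ to $z$.

## 4. Proof of Theorem 1(a) and (b)

We use these facts from [SSV, Chapters 6, 7 and 9].

- A function $\psi:(0,\infty)\to[0,\infty)$ is a *complete Bernstein function* (CBF) if and only if $\psi(0+)$ exists and is finite, and $\psi$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with $\Im\psi\ge0$ on the upper half-plane.
- CBFs form a convex cone closed under pointwise limits.
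- Each CBF has the form
$$\psi(s)=\psi(0+)+\beta s+\int_0^\infty\frac{s}{t(s+t)}\,\tau(dt),\qquad\beta\geq0,\ \tau\geq0.\tag{11}$$
If $\psi$ extends continuously to $(-\infty,0)$ from above, Stieltjes inversion gives $\tau(dt)=\pi^{-1}\Im\psi(-t+i0)\,dt$.
- If $\psi(0+)=0$, then $e^{-\psi}$ is the Laplace transform of an infinitely divisible law with drift $\beta$ and Lévy density $\int e^{-tv}\tau(dt)$.

By Theorem 4, $\mathcal I_\nu(z)\ne0$ for $\Re\nu>-1$. So $\log\Phi_z$ and
$$p_i(\nu,z)=\frac{\delta_i\mathcal I_\nu(z)}{\mathcal I_\nu(z)}$$
are holomorphic in $\nu$ there.

**Lemma 6.** The function $s\mapsto p_i(\sqrt{2s},z)-p_i(0,z)$ is a CBF.

*Proof.* Let $\nu=\sigma+i\xi$ with $\sigma,\xi>0$, and take $\nu'=\bar\nu$ in Section 3. Then $A-B=i\sigma\xi$ and $W_i/\Pi=2i\,\Im p_i(\nu,z)$. By (7),
$$\Im p_i(\nu,z)=\frac{\xi}{2|F_{q+\nu}(z)|^2}\sum_\lambda\frac{N_\lambda(2q+2\sigma)}{|(q+\nu)_\lambda|^2}\sum_{k\in J(\lambda)}\frac{\sigma}{\ell_k+\sigma}\,(K_{\lambda,k})_i(z)\ \ge0 .\tag{12}$$
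The map $s\mapsto\sqrt{2s}$ sends the upper half-plane onto the first quadrant. Also $p_i(\nu,z)\ge0$ for $\nu\ge0$. So $p_i(\sqrt{2s},z)$ is a CBF, and by (11) we may subtract its value at $0$. ∎

**Lemma 7.** For fixed $\nu>0$, we have $\Phi_{(R^2,\dots,R^2)}(\nu)\to1$ as $R\to\infty$.

*Proof.* By (1) and (3), this quantity is the mean of
$$Z_R(\lambda)=\prod_i\frac{R^\nu\,\Gamma(\ell_i+1)}{\Gamma(\ell_i+1+\nu)}$$
under the probability on partitions proportional to
$$Q(\lambda)\prod_i\Big(\frac{e^{-R}R^{\lambda_i}}{\lambda_i!}\Big)^2 .$$
Here $Q>0$ does not depend on $R$, and both $Q$ and $1/Q$ are bounded by polynomials in $|\lambda|$.

The term $\lambda=(\lfloor R\rfloor,\dots,\lfloor R\rfloor)$ shows that the normalizing sum is at least a negative power of $R$. Fix $\epsilon\in(0,1)$. By the Chernoff bound for Poisson variables, the set $\{\max_i|\lambda_i/R-1|>\epsilon\}$ has weight exponentially small in $R$, even after multiplication by a polynomial in $R$ and $|\lambda|$. Since $Z_R=O(R^{m\nu})$, this set is negligible. Outside it, $Z_R$ lies between $(1-\epsilon)^{m\nu}+o(1)$ and $(1+\epsilon)^{m\nu}+o(1)$. ∎

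Now let $z_i\le z_i'$ for all $i$, and put $z_i(t)=z_i^{1-t}(z_i')^t$. Then
$$\log\frac{\Phi_{z'}(\sqrt{2s})}{\Phi_z(\sqrt{2s})}=\sum_i\log\frac{z_i'}{z_i}\int_0^1\big[p_i(\sqrt{2s},z(t))-p_i(0,z(t))\big]\,dt .\tag{13}$$
By Lemma 6 this is a CBF vanishing at $0$. In particular $\Phi_z(\nu)$ is nondecreasing in each $z_i$ for $\nu>0$. With Lemma 7, this gives $\Phi_{z'}(\nu)\to1$ whenever $\min_iz_i'\to\infty$.

Passing to this limit in (13), we find that
$$\psi_z(s)=-\log\Phi_z(\sqrt{2s})$$
is a CBF. By continuity, $\psi_z(0+)=0$. The term $\lambda=\varnothing$ in (1) gives $\psi_z(s)=O(\sqrt s\log s)$ as $s\to\infty$, so the drift is zero. Finally, $\Im\psi_z(-\xi^2/2+i0)=\eta_z(\xi)$, which gives the stated Lévy density. This proves (a), and (13) proves (b). ∎

## 5. Proof of Theorem 1(c)

A CBF is a *Thorin function* if the measure $\tau$ in (11) has a nondecreasing density. Thorin functions form a convex cone closed under pointwise limits. Those vanishing at $0$ are the Laplace exponents of the generalized gamma convolutions, which are self-decomposable [SSV, Chapters 8–9]. Self-decomposable laws are unimodal [Ya].

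Put $p=\sum_ip_i$. Taking $z'=rz$ in (13) gives
$$\psi_z(s)=\lim_{r\to\infty}\int_1^r\big[p(\sqrt{2s},tz)-p(0,tz)\big]\,\frac{dt}t .$$
The hypothesis of (c) is invariant under $z\mapsto tz$. It therefore suffices to show that $\Im p(i\xi,z)$ is nondecreasing in $\xi>0$.

**An expectation formula.** By Theorem 4,
$$P_\nu(\lambda)=\frac{N_\lambda(2q+2\Re\nu)\,K_\lambda(z)}{|(q+\nu)_\lambda|^2\,|F_{q+\nu}(z)|^2}$$
is a probability on partitions. Summing (12) over $i$ gives
$$\Im p(\sigma+i\xi,z)=\frac\xi2\sum_\lambda P_{\sigma+i\xi}(\lambda)\sum_k\frac{\sigma\,w_k^-(\lambda)}{\ell_k+\sigma}.$$
The inner sum lies in $[0,m]$. As $\sigma\downarrow0$ it tends to
$$\omega(\lambda)=\mathbf 1_{\{\lambda_m=0\}}\,w_m^-(\lambda)=\mathbf 1_{\{\lambda_m=0\}}\prod_{j<m}\Big(1+\frac\theta{\ell_j}\Big).\tag{14}$$
By Scheffé's lemma, $P_{\sigma+i\xi}\to P_{i\xi}$ in total variation. Writing $\mathbb E_\xi$ for the mean under $P_{i\xi}$, we get
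$$\Im p(i\xi,z)=\frac\xi2\,\mathbb E_\xi[\omega].\tag{15}$$

**Log-supermodularity.** Partitions form a distributive lattice under coordinatewise maximum and minimum. We claim that
$$P_{i\xi}(\lambda\vee\kappa)\,P_{i\xi}(\lambda\wedge\kappa)\ge P_{i\xi}(\lambda)\,P_{i\xi}(\kappa).$$
This property is preserved under products. It holds for positive functions of a single coordinate, for log-convex functions of $\ell_i+\ell_j$, and for log-concave functions of $\ell_i-\ell_j$. We check each factor of $P_{i\xi}$.

- The factor $|(q+i\xi)_\lambda|^{-2}$ is a product of functions of single coordinates.
- The factor $N_\lambda(2q)$ has the property by (10). Indeed $\Gamma(t)/\Gamma(t+\theta)$ is log-convex, because the trigamma function decreases.
- If $z_1=\dots=z_m$, then $K_\lambda(z)=z_1^{|\lambda|}d_\lambda$. This has the property by (3), because
$$\frac{h(t+1)}{h(t)}=\Big(1+\frac\theta t\Big)\Big(1+\frac\theta{t+1-\theta}\Big)$$
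decreases for $t\ge\theta$.
- If $\theta=1$, then $K_\lambda(z)=s_\lambda(z)\Delta(\ell)/\prod\ell_i!$. Each factor $\ell_i-\ell_j$ is log-concave. The Lam–Postnikov–Pylyavskyy theorem [LPP] states that $s_{\lambda\vee\kappa}s_{\lambda\wedge\kappa}-s_\lambda s_\kappa$ is Schur positive, so it is nonnegative at $z$.

This proves the claim.

**Conclusion.** By the FKG inequality [FKG], any two bounded nonincreasing functions have nonnegative covariance under $P_{i\xi}$. Here we apply the inequality on the finite lattice $\{\lambda_1\le n\}$ and let $n\to\infty$.

For $\xi'>\xi$, put
$$G(\lambda)=\frac{|(q+i\xi)_\lambda|^2}{|(q+i\xi')_\lambda|^2}.$$
Each box contributes a factor less than $1$, so $G$ is bounded and nonincreasing. So is $\omega$, by (14). Therefore
$$\mathbb E_{\xi'}[\omega]=\frac{\mathbb E_\xi[\omega G]}{\mathbb E_\xi[G]}\ge\mathbb E_\xi[\omega].$$
By (15), $\Im p(i\xi,z)$ is nondecreasing. ∎

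## 6. Proof of Theorem 2

We have $|\Gamma(t+i\xi)|\ge e^{-\pi|\xi|/2}\Gamma(t)$ for $t\ge\frac12$ [DLMF, 5.6.7]. Log-convexity gives $\Gamma(\ell+1+\sigma)\ge\Gamma(\ell+1)\Gamma(1+\sigma)$ for $\ell,\sigma\ge0$. So (1) yields
$$|\Phi_z(\sigma+i\xi)|\le\frac{e^{m\pi|\xi|/2}(\det z)^{\sigma/2}}{\Gamma(1+\sigma)^m},\qquad\sigma\ge0 .\tag{16}$$

Under $s=\nu^2/2$, the imaginary $s$-axis corresponds to the rays $\arg\nu=\pm\pi/4$. By (16), the characteristic function of $\mu_z$ is integrable. Fourier inversion expresses $f_z(v)$ as the integral of $(2\pi i)^{-1}e^{v\nu^2/2}\Phi_z(\nu)\,\nu\,d\nu$ along these rays.

We rotate the rays to the imaginary axis. On the connecting arcs, write $\nu=\sigma+i\xi$ with $0\le\sigma\le|\xi|$.

- Where $\sigma\le|\xi|/2$, we have $|e^{v\nu^2/2}|\le e^{-3v\xi^2/8}$, which dominates the growth in (16).
- Where $\sigma\ge|\xi|/2$, we have $|e^{v\nu^2/2}|\le1$, and (16) decays faster than any exponential in $|\nu|$.

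So the arcs contribute nothing in the limit. Gaussian decay in vertical strips then lets us shift the line, and for every $\sigma\ge0$,
$$f_z(v)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{v\nu^2/2}\,\Phi_z(\nu)\,\nu\,d\nu .\tag{17}$$
Taking $\sigma=0$ and using $\Phi_z(-i\xi)=\overline{\Phi_z(i\xi)}$ proves (a). With (16), it also shows that $f_z(v)$ is continuous in $z$.

For (b) and (c) we use the Gaussian integral
$$\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{v\nu^2/2-\nu S}\,\nu\,d\nu=k_v(S),\qquad S\in\mathbb C .\tag{18}$$

**Proof of (b).** Apply the Cauchy–Binet formula to the series $I_\nu(2\sqrt t)=\sum_nt^{n+\nu/2}/(n!\,\Gamma(n+1+\nu))$. This gives
$$\det\big[\delta_i^{m-j}I_\nu(2\sqrt{z_i})\big]=(\det z)^{\nu/2}\sum_{\ell_1>\dots>\ell_m\ge0}\frac{\det[z_i^{\ell_k}]\,\Delta(\ell)}{\prod_k\ell_k!\,\Gamma(\ell_k+1+\nu)}=\Delta(z)\,\mathcal I_\nu(z).$$
Since $\delta_i=\frac12r_i\partial_{r_i}$, column operations give
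$$\Phi_z(\nu)=\frac{\det\big[r_i^{m-j}I_\nu^{(m-j)}(r_i)\big]}{\det\big[r_i^{m-j}I_0^{(m-j)}(r_i)\big]}.$$
Schläfli's formula [DLMF, §10.32] is $I_\nu(r)=(2\pi i)^{-1}\int_{\mathcal C}e^{r\cosh\zeta-\nu\zeta}\,d\zeta$. It turns the numerator into
$$(2\pi i)^{-m}\int_{\mathcal C^m}\Delta(r_1\cosh\zeta_1,\dots,r_m\cosh\zeta_m)\,e^{\sum r_i\cosh\zeta_i-\nu\sum\zeta_i}\,d\zeta .$$
Insert this in (17) with $\sigma=0$ and use (18). Fubini's theorem applies because $|e^{-i\xi\sum\zeta_i}|\le e^{m\pi|\xi|}$ and $e^{r\cosh\zeta}$ decays doubly exponentially along $\mathcal C$.

**Proof of (c).** Herz's inversion formula [He] states, in our normalization, that for $\Re\nu$ large
$$\mathcal I_\nu(z)=2^{-m}\pi^{-m(m+3)/4}\int e^{\operatorname{tr}(M+zM^{-1}-q\operatorname{Log}M)}\,e^{-\nu(\operatorname{tr}\operatorname{Log}M-\frac12\log\det z)}\,dY .$$
For $\nu=\sigma+i\xi$ with $\sigma$ fixed, the integrand is bounded by a constant times
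$$e^{m\pi|\xi|/2}\det(I+Y^2)^{-(q+\sigma)/2}.$$
For large $\sigma$ this is integrable in $Y$. Insert the formula in (17), and apply Fubini's theorem and (18). ∎

## 7. Proof of Theorem 3

Put
$$b_\lambda=\prod_i\frac{\Gamma(\ell_i+1)}{\Gamma(\ell_i+1+\nu)}=\frac{\Gamma_m(q)}{\Gamma_m(q+\nu)}\,\frac{(q)_\lambda}{(q+\nu)_\lambda},$$
so that $H(u)=e^{-\operatorname{tr}y}(\det y)^\nu\sum_\lambda b_\lambda K_\lambda(y)$.

By (4) and (5), the coefficient of $K_\lambda$ in $(\operatorname{tr}y)K_{\lambda-e_k}$ is $\ell_kw_k^-(\lambda)$. Also $\ell_kb_{\lambda-e_k}=(\ell_k+\nu)b_\lambda$. Hence
$$uH'(u)=e^{-\operatorname{tr}y}(\det y)^\nu\sum_\lambda b_\lambda K_\lambda(y)\Big[|\lambda|+m\nu-\sum_{k:\,\ell_k>0}(\ell_k+\nu)w_k^-(\lambda)\Big].$$
By (6), the inner sum taken over all $k$ would equal $|\lambda|+m\nu$. The bracket is therefore $\nu\,\omega(\lambda)$, with $\omega$ as in (14), and
$$uH'(u)=\nu\,e^{-\operatorname{tr}y}(\det y)^\nu\sum_\lambda\omega(\lambda)\,b_\lambda K_\lambda(y).\tag{19}$$
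The first formula of the theorem now follows from
$$\frac{(q-1)_\lambda}{(q)_\lambda}\cdot\frac{(\theta m+1)_\lambda}{(\theta m)_\lambda}=\mathbf 1_{\{\lambda_m=0\}}\prod_{i<m}\frac{\theta(m-i)}{\ell_i}\cdot\frac{\ell_i+\theta}{\theta(m-i+1)}=\frac{\omega(\lambda)}m .$$

For $\theta=1$, let $g_n=(n+1)/\Gamma(n+1+\nu)$, so that $g(t)=\sum g_nt^n$. When $\lambda_m=0$,
$$\nu\,\omega(\lambda)\,b_\lambda K_\lambda(y)=\frac{\det[y_i^{\ell_k}]}{\Gamma(\nu)\,\Delta(y)}\,\Delta(\ell_1,\dots,\ell_{m-1})\prod_{j<m}g_{\ell_j}.$$
By Cauchy–Binet, the sum over $\ell_1>\dots>\ell_{m-1}>\ell_m=0$ equals
$$\frac{\det\big[(y_i\partial_{y_i})^{m-2}g(y_i),\ \dots,\ g(y_i),\ 1\big]}{\Gamma(\nu)\,\Delta(y)}.$$
Column operations replace $(y\partial_y)^jg$ by $y^jg^{(j)}$, and (19) gives the second formula. ∎
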